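\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\eu}{\mathrm e}
\DeclareMathOperator{\aco}{aco}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

\title{The exact order of entropy numbers of convex hulls\\ in Banach spaces and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how large the entropy numbers of the absolutely convex hull $\aco(A)$ can be when the entropy numbers of $A$ are prescribed. Let $X$ be a Banach space of type $p$, $1<p\le2$, and let $a_0\ge a_1\ge\ldots$ be an arbitrary null sequence. If $A\subset a_0B_X$ and $\e_k(A)\le a_k$ for all $k\ge1$, then
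$$ e_n(\aco(A))\le C\,\tau_p(X)\min_{1\le m\le n} m^{-1/p'}\Big(\sup_{k\ge1}\big(2^{m-n}a_0\cdots a_{k-1}\big)^{1/k}+\sum_{l=1}^m l^{-1/p}a_{m2^{l-1}}\Big) $$
with an absolute constant $C$. In every infinite dimensional space of optimal type $p$, a single set attains this bound, up to a constant, for all $n$ simultaneously. No regularity of the sequence is assumed.

As a consequence we prove the conjecture of Carl, Hinrichs and Rudolph on the critical case $(e_n(A))_n\in l_{p',s}$. More generally, for $0<r\le p'$ we find all parameters for which $(e_n(A))_n\in l_{r,s}$ implies $(e_n(\aco(A)))_n\in l_{p',t,\alpha}$. The results are applied to operators with values in $C(M)$ and to weakly singular integral operators.
\end{abstract}

\section{Introduction}

Let $X\neq\{0\}$ be a real Banach space with closed unit ball $B_X$, and let $A\subset X$ be bounded and non-empty. For $k\in\N$, the \emph{entropy number} $\e_k(A)$ is the infimum of the radii $\e$ for which $k$ closed balls of radius $\e$ in $X$ suffice to cover $A$. It is convenient to add
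$$ \e_0(A):=\|A\|:=\sup_{x\in A}\|x\|. $$
The \emph{dyadic entropy numbers} are $e_n(A):=\e_{2^{n-1}}(A)$, and for an operator $T$ on $X$ one puts $e_n(T):=e_n(T(B_X))$.

Decay is often measured on the scale of \emph{generalized Lorentz sequence spaces}. We use the convention of \cite{CHR12}. For $0<r<\infty$, $0<s\le\infty$ and $\alpha\in\R$, a non-increasing sequence $(\xi_n)_n$ of non-negative numbers lies in $l_{r,s,\alpha}$ if
$$ \big((\log(n+1))^{-\alpha}\,n^{1/r-1/s}\,\xi_n\big)_n\in l_s, $$
and $l_{r,s}:=l_{r,s,0}$. Grouping the terms into dyadic blocks shows that
\begin{equation}\label{dyadic}
(\xi_n)_n\in l_{r,s,\alpha}\quad\text{if and only if}\quad\big((j+1)^{-\alpha}\,2^{j/r}\,\xi_{2^j}\big)_{j\ge0}\in l_s .
\end{equation}

Passing from a precompact set $A$ to its absolutely convex hull $\aco(A)$ preserves precompactness, but it can increase the entropy numbers considerably. The size of this increase has been studied for many particular rates of decay (cf.\ e.g.\ \cite{BP90,C97,CE03,CHP13,CHR12,CKP99,CGY17,CrSt02,D87,G01,G04,G14,St00,St04}). We solve the extremal problem behind these results. Given any bounds $\e_k(A)\le a_k$, we find the largest possible value of $e_n(\aco(A))$, up to factors that depend neither on $n$ nor on the sequence $(a_k)$.

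Section \ref{sec2} reviews earlier work and states the results. The tools are collected in Section \ref{sec3}, and the proofs follow in Section \ref{sec4}. Section \ref{sec5} contains applications to integral operators.

We fix some terminology. The space $X$ has \emph{type $p$}, $1\le p\le2$, if
$$ \E\Big\|\sum_i r_ix_i\Big\|\le\tau\Big(\sum_i\|x_i\|^p\Big)^{1/p} $$
for some $\tau$ and all finite families $(x_i)$ in $X$, where the $r_i$ are independent random signs. The least such $\tau$ is $\tau_p(X)\ge1$. If $X$ has type $p$ and no larger type, then $p$ is its \emph{optimal type}. Spaces with some type $p>1$ are called \emph{B-convex}. We write $1/p'=1-1/p$, $\log=\log_2$ and $\eu=\exp(1)$. The letters $c,C$ denote positive absolute constants that may change from line to line. The notation $x_n\preccurlyeq y_n$ means that $x_n/y_n$ is bounded, and $x_n\sim y_n$ that this holds in both directions. Finally, a \emph{profile} is a non-increasing null sequence $a=(a_k)_{k\ge0}$.

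\section{Entropy of absolutely convex hulls in spaces of type $p$}\label{sec2}

Let $X$ have type $p$, $1<p\le2$, and let $A\subset X$ be precompact. Extending results of Carl, Kyrezi and Pajor \cite{CKP99} and of Steinwart \cite{St04}, Carl, Hinrichs and Rudolph \cite[Theorem 2.1]{CHR12} proved for $0<r<p'$ and $0<s<\infty$ that
\begin{equation}\label{CHR}
(e_n(A))_n\in l_{r,s}\quad\text{implies}\quad(e_n(\aco(A)))_n\in l_{p',s,\alpha},\qquad\alpha=\tfrac1s+\tfrac1{p'}-\tfrac1r .
\end{equation}
For $r>p'$ they showed that membership in $l_{r,s,\alpha}$ passes from $(e_n(A))_n$ to $(e_n(\aco(A)))_n$ without loss \cite[Theorem 2.4]{CHR12}. For the critical index $r=p'$ they conjectured that
\begin{equation}\label{conj}
(e_n(A))_n\in l_{p',s}\quad\text{implies}\quad(e_n(\aco(A)))_n\in l_{p',\infty,\beta},\qquad\beta=\max\{0,1-\tfrac1s\}.
\end{equation}
The critical rates $e_n(A)\preccurlyeq n^{-1/p'}(\log(n+1))^{-\gamma}$ had been treated by Creutzig and Steinwart \cite{CrSt02} for $\gamma<1$. The case $\gamma\ge1$ is listed as open in \cite{CHR12}. Later, Cockreham, Gao and Yang \cite{CGY17} obtained optimal upper estimates for $l_q$-hulls, $0<q\le1$, in spaces of type $p$.

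More is known in Hilbert spaces, where Gaussian methods are available. There \eqref{conj} follows from the inequalities of Carl and Edmunds \cite{CE03}, see also \cite{CKP99,CHP13}, and Gao \cite{G01,G14} constructed extremal sets for the critical rates. Gao \cite{G04} also gave an upper bound for sets of arbitrary entropy, which is sharp under regularity assumptions.

Our main theorem needs no such assumptions. For a profile $a$ and integers $n\ge0$, $m\ge1$, put
$$ g_n(a):=\sup_{k\ge1}\big(2^{-n}a_0a_1\cdots a_{k-1}\big)^{1/k},\qquad\Delta_m(a):=\sum_{l=1}^m l^{-1/p}\,a_{m2^{l-1}} . $$
The first quantity is familiar from the theorem of Gordon, K\"onig and Sch\"utt on diagonal operators \cite{GKS87}. The second is a Dudley-type sum that only involves coverings by at least $m$ balls. For $n\ge1$ we combine them into
$$ \Phi_n(a):=\min_{1\le m\le n}m^{-1/p'}\big(g_{n-m}(a)+\Delta_m(a)\big). $$

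\begin{theo}\label{main}
Let $X$ be a Banach space of type $p$, $1<p\le2$, and let $a$ be a profile.
\begin{enumerate}
\item[(i)] If $A\subset X$ satisfies $\e_k(A)\le a_k$ for all $k\ge0$, then
$$ e_n(\aco(A))\le C\,\tau_p(X)\,\Phi_n(a)\quad\text{for all }n\in\N. $$
\item[(ii)] If $X$ is infinite dimensional and has optimal type $p$, then there is a set $A\subset X$ with $a_k/48\le\e_k(A)\le a_k$ for all $k\ge0$ and
$$ e_n(\aco(A))\ge\frac c{p'}\,\Phi_n(a)\quad\text{for all }n\in\N. $$
\end{enumerate}
\end{theo}

The index $n$ is the same in both estimates, so the theorem gives the exact order also for very fast or very irregular decay. To our knowledge it is new even for Hilbert spaces. At the endpoint $p=1$ only the first quantity remains.

\begin{theo}\label{pone}
Let $X$ be any Banach space and $a$ a profile. If $\e_k(A)\le a_k$ for all $k\ge0$, then $e_n(\aco(A))\le C\,g_{n-1}(a)$ for all $n\in\N$. If $X$ is not B-convex, then there is a set $A\subset X$ with $a_k/48\le\e_k(A)\le a_k$ for all $k\ge0$ and $e_n(\aco(A))\ge c\,g_{n-1}(a)$ for all $n\in\N$.
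\end{theo}

For logarithmic decay of $(\e_k(A))_k$, the following consequence of Theorem \ref{main} is easier to use. Its first part is a type $p$ counterpart of the Hilbert space inequalities in \cite{CKP99,CE03}.

\begin{theo}\label{dudley}
Let $X$ be a Banach space of type $p$, $1<p\le2$.
\begin{enumerate}
\item[(i)] For every precompact $A\subset X$ and all $n\in\N$,
$$ n^{1/p'}e_n(\aco(A))\le C\,p'\,\tau_p(X)\Big(2^{-\sqrt n/2}\|A\|+\sum_{\substack{k\in\N\\ \frac18\log n\le k\le n}}k^{-1/p}e_k(A)\Big). $$
\item[(ii)] Let $X$ be infinite dimensional and of optimal type $p$. For every non-increasing null sequence $(\xi_k)_{k\ge1}$ there is a set $A\subset X$ with $\xi_k/48\le e_k(A)\le\xi_k$ for all $k$ and
$$ n^{1/p'}e_n(\aco(A))\ge\frac c{(p')^2}\sum_{1+\log n\le k\le n}k^{-1/p}\xi_k\quad\text{for all }n\in\N. $$
\end{enumerate}
\end{theo}

This yields a complete answer in the Lorentz scale.

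\begin{theo}\label{lorentz}
Let $X$ be a Banach space of type $p$, $1<p\le2$. Let $0<r\le p'$, $0<s,t\le\infty$ and $\alpha\in\R$, and put
$$ \alpha_0:=\frac1t+\begin{cases}1/p'-1/r,& r<p',\\ \max\{0,1-1/s\},& r=p'.\end{cases} $$
Then
$$ (e_n(A))_n\in l_{r,s}\quad\text{implies}\quad(e_n(\aco(A)))_n\in l_{p',t,\alpha} $$
for all precompact $A\subset X$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\alpha>\alpha_0$;
\item[(b)] $\alpha=\alpha_0$ and $t=\infty$;
\item[(c)] $\alpha=\alpha_0$, $s\le t<\infty$, and either $r<p'$ or $s>1$.
\end{enumerate}
In all other cases the implication fails in every infinite dimensional space of optimal type $p$.
\end{theo}

Case (b) with $r=p'$ is the conjecture \eqref{conj}, and case (c) with $r<p'$ and $t=s$ is \eqref{CHR}. For $r=p'$ and $t=s$ the theorem shows that the optimal logarithmic index is $\alpha=1$ if $s>1$. If $s\le1$, then every $\alpha>1/s$ is admissible, but $\alpha=1/s$ is not.

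\begin{coro}\label{rates}
Let $X$ have type $p$, $1<p\le2$, and let $e_n(A)\preccurlyeq n^{-1/p'}(\log(n+1))^{-\gamma}$. Then
$$ e_n(\aco(A))\preccurlyeq f_{p,\gamma}(n):=n^{-1/p'}\begin{cases}(\log(n+1))^{1-\gamma},&\gamma<1,\\ \log\log(n+3),&\gamma=1,\\ (\log\log(n+3))^{1-\gamma},&\gamma>1.\end{cases} $$
Each of these orders is attained in every infinite dimensional space of optimal type $p$.
\end{coro}

The first line is the result of \cite{CrSt02}, and the Hilbert space case is contained in \cite{CHP13,G14}. We have not been able to compare the remaining cases with the full text of \cite{CGY17}, so we claim no priority for these particular rates.

The upper estimate rests on Maurey's empirical method \cite{Pi81}. Errors from several scales are added in the $l_p$-sense, as they are in Steinwart's inequality \cite[Theorem 1.1]{St04}. The gain comes from adapting the sample size on each scale to the set, in the manner of multilevel Monte Carlo methods \cite{H98}. The lower estimate uses products of simplices. Such products go back to \cite{G01,CrSt02} and were recently used for chaining functionals in \cite{ZZ26}. We arrange them in one tree, so that the same points serve all values of $n$ and also carry the volume bound.

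\section{Preliminary tools}\label{sec3}

We begin with three properties of the quantities in Theorem \ref{main}. The argument $a$ is omitted from now on.

\begin{lemma}\label{elem}
Let $a$ be a profile, $1<p\le2$ and $m,n,q\in\N$. Then
\begin{gather}
\Delta_m\le\sum_{j=0}^{\lfloor\log m\rfloor}2^{j/p'}a_{m2^{2^j-1}}\le2\Delta_m,\label{el1}\\
\Phi_{2n}\le n^{-1/p'}(g_n+\Delta_n)\le(1+p')\,\Phi_n,\label{el2}\\
g_n\le\max\{2^{-n/q}a_0,\,a_q\}.\label{el3}
\end{gather}
\end{lemma}

\begin{proof}
The terms of $\Delta_m$ with $2^j\le l<2^{j+1}$ add up to at most the $j$-th summand in \eqref{el1}. Those with $2^{j-1}<l\le2^j$ add up to at least half of it. This proves \eqref{el1}.

The left inequality in \eqref{el2} follows by taking $m=n$ in $\Phi_{2n}$. For the right one let $m\le n$. Then $g_n\le g_{n-m}$. Since $\Delta_m\ge m^{1/p'}a_{m2^{m-1}}$ and $\sum_{l\le n}l^{-1/p}\le p'n^{1/p'}$, we also have
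$$ \Delta_n\le\Delta_m+p'n^{1/p'}a_{m2^{m-1}}\le(1+p')(n/m)^{1/p'}\Delta_m . $$

Finally, let $\theta$ exceed the right-hand side of \eqref{el3}. Then $a_i/\theta\le2^{n/q}$ for $i<q$ and $a_i/\theta\le1$ for $i\ge q$. Hence $\prod_{i<k}(a_i/\theta)\le2^n$ for all $k$, which means $g_n\le\theta$.
\end{proof}

The type of $X$ enters the upper estimates only through the following standard fact. If $Z_1,\ldots,Z_N$ are independent, finitely valued random vectors with $\|Z_i\|\le\rho_i$, then symmetrization gives
\begin{equation}\label{sym}
\E\Big\|\sum_i(Z_i-\E Z_i)\Big\|\le2\,\E\Big\|\sum_ir_iZ_i\Big\|\le2\,\tau_p(X)\Big(\sum_i\rho_i^p\Big)^{1/p}.
\end{equation}
In particular, some realization satisfies this bound. The next lemma deals with the coarse scales of a set.

\begin{lemma}\label{head}
Let $X$ have type $p$, $1\le p\le2$. Let $1\le k\le m$ and $a_0,\ldots,a_{k-1}\ge\Theta>0$. Suppose that $x_0,\ldots,x_{k-1}\in X$ satisfy $\|x_0\|\le2a_0$ and $\min_{j<i}\|x_i-x_j\|\le2a_i$ for $1\le i<k$. Then $\aco\{x_0,\ldots,x_{k-1}\}$ can be covered by at most
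$$ \Big(\frac{8\eu m}k\Big)^k\prod_{i<k}\frac{a_i}\Theta $$
balls of radius $4\,\tau_p(X)\,\Theta\,m^{-1/p'}$.
\end{lemma}

\begin{proof}
Put $d_0=x_0$ and $d_i=x_i-x_{\pi(i)}$, where $\pi(i)<i$ is chosen with $\|d_i\|\le2a_i$. Let $L$ be the $k\times k$ matrix whose $i$-th column has the entry $1$ in row $i$, the entry $-1$ in row $\pi(i)$ if $i\ge1$, and zeros elsewhere. Then $\det L=1$, $\|L\mu\|_1\le2\|\mu\|_1$ and $\sum_i\mu_id_i=\sum_i(L\mu)_ix_i$ for $\mu\in\R^k$. The body $K=\{\mu:\|L\mu\|_1\le1\}$ therefore has volume $2^k/k!$, and
$$ \aco\{x_0,\ldots,x_{k-1}\}=\Big\{\sum_i\mu_id_i:\mu\in K\Big\}. $$

Put $\delta_i=\Theta/(ma_i)\le1/m$, $\Gamma=\prod_i\delta_i\mathbb Z$ and $Q=\prod_i[-\delta_i,\delta_i]$. Since $\sum_i\delta_i\le1$, we have $Q\subset2K$. Given $\mu\in K$, round each $\mu_i$ independently to one of the two neighbouring points of $\delta_i\mathbb Z$, in such a way that the expectation is $\mu_i$. By \eqref{sym} with $\rho_i=2\Theta/m$, there is $\tilde\mu\in\Gamma\cap(K+Q)$ with
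$$ \Big\|\sum_i(\tilde\mu_i-\mu_i)d_i\Big\|\le4\,\tau_p(X)\,\Theta\,k^{1/p}/m\le4\,\tau_p(X)\,\Theta\,m^{-1/p'}. $$
The boxes $\tilde\mu+\frac12Q$, $\tilde\mu\in\Gamma\cap(K+Q)$, have disjoint interiors and volume $\prod_i\delta_i$. They lie in $K+\frac32Q\subset4K$, which has volume $8^k/k!\le(8\eu/k)^k$. This gives the bound on their number.
\end{proof}

The fine scales are handled by sampling on all of them at once.

\begin{lemma}\label{tail}
Let $X$ have type $p$, $1<p\le2$, let $m\in\N$ and $J=\lfloor\log m\rfloor$. Let $D_0,\ldots,D_J\subset X$ be non-empty sets with $|D_j|\le m2^{2^j}$, and let $S>0$ satisfy $\sum_{j=0}^J2^{j/p'}\|D_j\|\le S$. Then $\aco(D_0)+\ldots+\aco(D_J)$ can be covered by at most $2^{m/4}$ balls of radius $2^{15}\,\tau_p(X)\,S\,m^{-1/p'}$.
\end{lemma}

\begin{proof}
Put $\delta=2^{-12}$, $\eta=S/(\delta m)$ and $m_j=\lfloor2^{-j/p}\|D_j\|/\eta\rfloor$. Then
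\begin{equation}\label{budget}
\sum_{j=0}^J2^jm_j\le\delta m\qquad\text{and}\qquad\|D_j\|<(m_j+1)\,2^{j/p}\eta .
\end{equation}
Let $x=\sum_jx_j$ with $x_j\in\aco(D_j)$. The terms with $m_j=0$ have total norm at most $\eta\sum_{j\le J}2^{j/p}\le4\eta m^{1/p}$, and we discard them. If $m_j\ge1$, write $x_j$ as the expectation of a random vector with values in $D_j\cup(-D_j)\cup\{0\}$, and replace it by the average of $m_j$ copies of this vector. All copies, for all $j$, are taken independent. Each copy, divided by $m_j$, has norm at most $2\cdot2^{j/p}\eta$. By \eqref{sym} and \eqref{budget}, some realization causes an error of at most
$$ 2\,\tau_p(X)\Big(\sum_jm_j2^j(2\eta)^p\Big)^{1/p}\le4\,\tau_p(X)\,\eta\,m^{1/p}. $$
The total error is at most $8\,\tau_p(X)\,\eta\,m^{1/p}=2^{15}\,\tau_p(X)\,S\,m^{-1/p'}$.

It remains to count the possible sums. On a level $j$ with $m_j\ge1$ there are at most
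$$ \binom{2|D_j|+m_j}{m_j}\le\Big(\frac{9m\,2^{2^j}}{m_j}\Big)^{m_j} $$
averages. We use $\log(9y)\le4\sqrt y$ for $y\ge1$ and $m_j\le\delta m2^{-j}$. The logarithm of the number of sums is then at most
$$ \sum_j\big(2^jm_j+4\sqrt{mm_j}\big)\le(\delta+14\sqrt\delta)\,m\le m/4. \qedhere $$
\end{proof}

For the lower estimates we need the theorem of Maurey and Pisier \cite{MP76} in the following form. If $Y$ is infinite dimensional and has optimal type $p$, $1\le p\le2$, then for every $d$ there are $v_1,\ldots,v_d\in Y$ with $\frac12\|\xi\|_p\le\|\sum_i\xi_iv_i\|\le\|\xi\|_p$ for all $\xi\in\R^d$. Mazur's construction of basic sequences allows us to combine such systems.

\begin{lemma}\label{blocks}
Let $X$ be infinite dimensional and of optimal type $p$, $1\le p\le2$. Let the set $I$ be partitioned into finite blocks $I_1,I_2,\ldots$. Then there are vectors $v_\iota\in B_X$, $\iota\in I$, such that every finite linear combination satisfies
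$$ \sup_l\Big(\sum_{\iota\in I_l}|\xi_\iota|^p\Big)^{1/p}\le8\,\Big\|\sum_{\iota\in I}\xi_\iota v_\iota\Big\|. $$
\end{lemma}

\begin{proof}
We construct closed subspaces $X=Y_1\supset Y_2\supset\ldots$ of finite codimension. Each of them has optimal type $p$, so we can choose $(v_\iota)_{\iota\in I_l}$ in $Y_l$ by the Maurey--Pisier theorem. Let $G_l$ be the span of the first $l$ blocks. Take finitely many functionals of norm one that norm $G_l$ up to the factor $2$, and let $Y_{l+1}$ be the intersection of $Y_l$ with their kernels. Then $\|x\|\le2\|x+y\|$ for $x\in G_l$ and $y\in Y_{l+1}$. Hence the part of a combination $z$ that belongs to one block has norm at most $4\|z\|$, and the assertion follows.
\end{proof}

We also use the Gilbert--Varshamov bound: the cube $\{0,1\}^\Lambda$ contains at least $2^{\Lambda/8}$ points with mutual Hamming distances at least $\Lambda/4$. Indeed, by Hoeffding's inequality a Hamming ball of radius $\Lambda/4$ contains at most the fraction $\eu^{-\Lambda/8}$ of the cube, so any maximal separated set will do.

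\section{Proof of the results}\label{sec4}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Passing to the closure, we may assume that $A$ is compact. Choose $x_0\in A$. For $i\ge1$ put $A_i=\{x_0,\ldots,x_{i-1}\}$ and let $x_i\in A$ be a point of maximal distance from $A_i$. The $i+1$ points $x_0,\ldots,x_i$ have mutual distances at least $\dist(x_i,A_i)$, so this distance is at most $2\e_i(A)$. With $A_0=\{0\}$ we obtain
\begin{equation}\label{greedy}
\dist(x,A_i)\le2a_i\quad\text{for all }x\in A,\ i\ge0 .
\end{equation}

Fix $1\le m\le n$ and $\theta>g_{n-m}+\Delta_m$. It suffices to cover $\aco(A)$ by $2^{n-1}$ balls of radius $C\tau_p(X)\,\theta\,m^{-1/p'}$. Let $k$ be the number of indices $i\ge0$ with $a_i>64\theta$. Then $a_k\le64\theta$, and $k\le m$ because $a_m\le\Delta_m<\theta$.

Put $J=\lfloor\log m\rfloor$, $M_{-1}=k$ and $M_j=m2^{2^j-1}$ for $0\le j\le J$. Let $\pi_j$ map each point of $A$ to a nearest point of $A_{M_j}$, and define
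$$ D_j=\{y-\pi_{j-1}(y):y\in A_{M_j}\},\qquad0\le j\le J. $$
Applying $\pi_J,\pi_{J-1},\ldots,\pi_{-1}$ in succession to a point of $A$, we see from \eqref{greedy} that
\begin{equation}\label{split}
\aco(A)\subset\aco(A_k)+\sum_{j=0}^J\aco(D_j)+2a_{M_J}B_X .
\end{equation}
Moreover, $|D_j|\le M_j$ and $\|D_j\|\le2a_{M_{j-1}}$. Thus \eqref{el1} gives
$$ \sum_{j=0}^J2^{j/p'}\|D_j\|\le2a_k+8\Delta_m\le136\,\theta\qquad\text{and}\qquad2a_{M_J}\le8\,\theta\,m^{-1/p'}. $$
By Lemma \ref{tail}, the middle term in \eqref{split} is covered by $N_1\le2^{m/4}$ balls of the required radius.

If $k=0$, then $\aco(A_k)$ is a point and we put $N_0=1$. If $k\ge1$, we apply Lemma \ref{head} with $\Theta=64\theta$. Since $\theta>g_{n-m}$, we have $\prod_{i<k}(a_i/\theta)\le2^{n-m}$. So $\aco(A_k)$ is covered by
$$ N_0\le\Big(\frac{\eu m}{8k}\Big)^k2^{n-m}\le\eu^{m/8}\,2^{n-m}\le2^{n-3m/4} $$
balls of the required radius. For $m\ge2$ we conclude $N_0N_1\le2^{n-m/2}\le2^{n-1}$. For $m=1$ we have $N_1=1$ and $k\le1$, and the first bound on $N_0$ gives $N_0\le2^{n-1}$. Adding the radii in \eqref{split} completes the proof.
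\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
We construct a set $A$ with $a_k/16\le\e_k(A)\le3a_k$ that satisfies the lower estimate. The set $\frac13A$ then has all the stated properties.

\medskip\noindent\emph{Step 1: Parameters.} Let $m=2^\nu$ with $\nu\ge4$. For $4\le j\le\nu$ put
$$ M_{m,j}=m2^{2^j-1},\qquad s_j=a_{M_{m,j}},\qquad\sigma_j=s_j-s_{j+1},\qquad h_j=2^{j-2}, $$
where $s_{\nu+1}=0$. The dependence on $m$ is suppressed when no confusion can arise. Summation by parts, the inequality $1-2^{-1/p'}\ge1/(2p')$ and \eqref{el1} yield
\begin{equation}\label{Sm}
S_m:=\sum_{j=4}^\nu h_j^{1/p'}\sigma_j\ge\frac1{4p'}\sum_{j=4}^\nu2^{j/p'}s_j\ge\frac{\Delta_m-8a_m}{4p'} .
\end{equation}
Call $m$ \emph{active} if $S_m>0$. For active $m$ put
$$ \eta=\frac{S_m}{32m},\qquad m_j=\Big\lfloor\frac{\sigma_j}{h_j^{1/p}\eta}\Big\rfloor,\qquad\Lambda=\sum_{j=4}^\nu h_jm_j . $$
As $\sum_jh_j\le m$, we have $31m\le\Lambda\le32m$. Whenever $m_j\ge1$, we can therefore fix a map $\varphi_j:\{1,\ldots,32m\}\to\{1,\ldots,m_j\}$ all of whose fibres have at least $16m/m_j$ elements.

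\medskip\noindent\emph{Step 2: A tree on the non-negative integers.} For active $m$ and $4\le j\le\nu$, an \emph{$m$-node of level $j$} is a tuple
$$ (m;\zeta,\omega_4,\ldots,\omega_j),\qquad1\le\zeta\le32m,\quad\omega_l\in\{0,1\}^{h_l}. $$
The number of these tuples is at most $32m\,2^{2^{j-1}}=64\cdot2^{-2^{j-1}}M_{m,j}$. Given a power of two $M$ and a level $j$, at most one $m$ satisfies $M_{m,j}=M$. Since $64\sum_{j\ge4}2^{-2^{j-1}}<\frac12$, we can label all nodes by distinct integers in such a way that
\begin{equation}\label{label}
\text{the $m$-nodes of level $j$ have labels in }\big[\tfrac12M_{m,j},\,M_{m,j}\big).
\end{equation}
We identify nodes with their labels. The integer $0$ is the root of the tree. The parent of a node of level $j>4$ is obtained by deleting its last entry. The nodes of level $4$, and all positive integers that are not nodes, are children of the root. By \eqref{label}, labels increase along every path from the root, and every $m$-node is at least $2m$.

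\medskip\noindent\emph{Step 3: The set.} Lemma \ref{blocks} provides the following linearly independent vectors in $B_X$:
\begin{itemize}
\item vectors $u_i$, $i\ge0$, grouped into the blocks $\{0\}$ and $\{i:2^{l-1}\le i<2^l\}$, $l\ge1$;
\item for each active $m$, one block of vectors $w^m_{j,\mu,\omega}$, where $4\le j\le\nu$, $1\le\mu\le m_j$ and $\omega\in\{0,1\}^{h_j}$.
\end{itemize}
If $0=i_0<i_1<\ldots<i_q=i$ is the path from the root to $i$, put
$$ x_i=a_iu_i+\sum_{l<q}(a_{i_l}-a_{i_{l+1}})\,u_{i_l}. $$
If $i$ is the node $(m;\zeta,\omega_4,\ldots,\omega_j)$, put
$$ y_i=\sum_{4\le l\le j,\ m_l\ge1}\sigma_l\,w^m_{l,\varphi_l(\zeta),\omega_l}, $$
and put $y_i=0$ for all other $i$. Finally, let $z_i=x_i+y_i$ and $A=\{z_i:i\ge0\}$.

The sums telescope, so $\|z_i\|\le2a_0$. Let $i\ge k\ge1$. Let $i'$ be the last vertex smaller than $k$ on the path to $i$, and let $i''\ge k$ be the next one. The absolute values of the coefficients of $x_i-x_{i'}$ add up to $2a_{i''}\le2a_k$. If $i''$ is an $m$-node of level $j$, then $M_{m,j}>i''\ge k$ and
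$$ \|y_i-y_{i'}\|\le\sum_{l\ge j}\sigma_l=a_{M_{m,j}}\le a_k. $$
If $i''$ is not a node, then $y_i=y_{i'}=0$. Thus the balls of radius $3a_k$ around $z_0,\ldots,z_{k-1}$ cover $A$, and $\e_k(A)\le3a_k$ for all $k\ge0$.

The coefficient of $u_i$ equals $a_i$ in $z_i$ and vanishes in $z_0,\ldots,z_{i-1}$. Hence $\|z_0\|\ge a_0/8$, and $z_0,\ldots,z_k$ have mutual distances at least $a_k/8$. This gives $\e_k(A)\ge a_k/16$ for all $k\ge0$.

\medskip\noindent\emph{Step 4: A packing by volume.} We claim that for $k\ge1$ and $\theta>0$ there is a set $H\subset\aco\{z_0,\ldots,z_{k-1}\}$ with
\begin{equation}\label{packH}
|H|\ge\prod_{i<k}\frac{a_i}\theta\qquad\text{and}\qquad\|z-z'\|\ge\frac{\theta\,k^{-1/p'}}{90}\quad\text{for distinct }z,z'\in H .
\end{equation}
For a finite combination $z$ of our vectors, let $\xi_i$ be the coefficient of $u_i$ and put $Uz=\big(\frac{i+1}k\xi_i\big)_{i<k}\in\R^k$. By H\"older's inequality and Lemma \ref{blocks}, the $l$-th block contributes at most $(2^l/k)\cdot8k^{1/p'}\|z\|$ to $\|Uz\|_1$. Only blocks with $2^l<2k$ occur, so $\|Uz\|_1\le32k^{1/p'}\|z\|$.

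The set $U(\aco\{z_0,\ldots,z_{k-1}\})$ is the image of the unit ball of $l_1^k$ under a triangular matrix with determinant $k!\,k^{-k}\prod_{i<k}a_i\ge\prod_{i<k}(a_i/\eu)$. Comparing volumes, we find that a maximal subset with mutual $l_1$-distances greater than $\theta/\eu$ has at least $\prod_{i<k}(a_i/\theta)$ elements. Choosing one preimage of each element proves \eqref{packH}, since $32\eu<90$.

\medskip\noindent\emph{Step 5: A packing by codes.} Let $m$ be active, and let $W_mz$ be the vector of coefficients of $z$ in the block $(w^m_{j,\mu,\omega})$. We claim that there is a set $P\subset\aco(A)$ with
\begin{equation}\label{packP}
|P|\ge2^{3m}\qquad\text{and}\qquad\|W_m(z-z')\|_p\ge\frac{S_m\,m^{-1/p'}}{64}\quad\text{for distinct }z,z'\in P .
\end{equation}
Split $f\in\{0,1\}^\Lambda$ into words $f_{j,\mu}\in\{0,1\}^{h_j}$, where $4\le j\le\nu$ and $1\le\mu\le m_j$. For each $\zeta$ consider the node $(m;\zeta,\omega_4,\ldots,\omega_\nu)$ with $\omega_j=f_{j,\varphi_j(\zeta)}$ if $m_j\ge1$, and $\omega_j=(0,\ldots,0)$ otherwise. Let $z(f)$ be the average of the $32m$ corresponding points of $A$. The coefficient of $w^m_{j,\mu,\omega}$ in $z(f)$ is zero for $\omega\ne f_{j,\mu}$. For $\omega=f_{j,\mu}$ it equals
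$$ \frac{\sigma_j\,|\varphi_j^{-1}(\mu)|}{32m}\ge\frac{\sigma_j}{2m_j}\ge\frac\eta2\,h_j^{1/p}. $$
With $d_H$ denoting the Hamming distance, it follows that
$$ \|W_m(z(f)-z(f'))\|_p^p\ge\Big(\frac\eta2\Big)^p\sum_{(j,\mu):\,f_{j,\mu}\ne f'_{j,\mu}}h_j\ge\Big(\frac\eta2\Big)^pd_H(f,f'). $$
The Gilbert--Varshamov bound gives $2^{\Lambda/8}\ge2^{3m}$ strings with mutual distances at least $\Lambda/4\ge m$. This proves \eqref{packP}.

\medskip\noindent\emph{Step 6: Conclusion.} Fix $n$ with $\Phi_n>0$. It suffices to find more than $2^{n-1}$ points in $\aco(A)$ with mutual distances at least $c\,\Phi_n/p'$. Put $\theta_m=\frac12\Phi_n\,m^{1/p'}$. We first observe:
\begin{quote}
$(*)$ If $m\le n$ and $\Delta_m<\theta_m$, then there is $1\le k\le m$ with $a_{k-1}\ge\theta_m$ and $\prod_{i<k}(a_i/\theta_m)>2^{n-m}$.
\end{quote}
Indeed, $g_{n-m}>\theta_m$ by the definition of $\Phi_n$, so the product exceeds $2^{n-m}$ for some $k$. We may delete all factors smaller than $1$. Then $k\le m$, because $a_m\le\Delta_m<\theta_m$.

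If $\Delta_1<\theta_1$, then $(*)$ and \eqref{packH} with $k=1$ and $\theta=\theta_1$ give the required points. Otherwise let $m$ be the largest power of two with $m\le n$ and $\Delta_m\ge\theta_m$. There is $0\le k\le2m$ such that
\begin{equation}\label{prod}
\prod_{i<k}\frac{a_i}{\theta_m}\ge2^{n-2m}.
\end{equation}
If $2m>n$, take $k=0$. If $2m\le n$, apply $(*)$ to $2m$ and use $\theta_{2m}\ge\theta_m$.

Suppose first that $a_m\ge\theta_m/16$. Put $k'=\max\{k,m\}$ and $\theta=\theta_m/128$. Then $a_i/\theta\ge8$ for $k\le i<k'$, so \eqref{prod} gives
$$ \prod_{i<k'}\frac{a_i}\theta\ge8^{k'}2^{n-2m}\ge2^{n+m}. $$
Since $k'\le2m$, \eqref{packH} provides this many points with mutual distances at least $c\,\Phi_n$.

Now suppose that $a_m<\theta_m/16$. Then $\Delta_m-8a_m\ge\theta_m/2>0$. This forces $m\ge16$, because \eqref{el1} gives $\Delta_m\le8a_m$ for $m\le8$. By \eqref{Sm}, $m$ is active and $S_m\ge\theta_m/(8p')$. Take $P$ from \eqref{packP}. Take $H$ from \eqref{packH} with our $k$ and $\theta=\theta_m$, or $H=\{0\}$ if $k=0$. Consider the points
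$$ \tfrac12(v+z)\in\aco(A),\qquad v\in H,\ z\in P. $$
All $m$-nodes are at least $2m\ge k$, so $W_m$ vanishes on $H$. Hence two such points with different $z$ have distance at least $c\,S_m\,m^{-1/p'}\ge c\,\Phi_n/p'$, by \eqref{packP} and Lemma \ref{blocks}. Two points with the same $z$ and different $v$ have distance at least $c\,\Phi_n$, by \eqref{packH}. The number of points is at least $2^{n-2m}\cdot2^{3m}>2^{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pone}]
We may again assume that $A$ is compact. Let $\theta>g_{n-1}$, and let $k$ be the number of indices with $a_i>64\theta$. By \eqref{greedy}, $\aco(A)\subset\aco(A_k)+128\,\theta B_X$. If $k\ge1$, then Lemma \ref{head} with $p=1$, $m=k$ and $\Theta=64\theta$ covers $\aco(A_k)$ by $(\eu/8)^k2^{n-1}\le2^{n-1}$ balls of radius $256\,\theta$. This proves the upper estimate.

A space that is not B-convex is infinite dimensional and has optimal type $1$. Carry out Steps 3 and 4 above with $p=1$ and without any nodes, so that $z_0=a_0u_0$ and $z_i=(a_0-a_i)u_0+a_iu_i$ for $i\ge1$. If $0<\theta<g_{n-1}$, then $\prod_{i<k}(a_i/\theta)>2^{n-1}$ for some $k$, and \eqref{packH} gives $e_n(\aco(A))\ge\theta/180$. The set $\frac13A$ has the stated properties.
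\end{proof}

\begin{proof}[Proof of Theorem \ref{dudley}]
(i) The case $n=1$ is trivial. Otherwise choose $m=2^\nu$ with $2m\le n<4m$, and put $a_k=\e_k(A)$. Theorem \ref{main} and \eqref{el2} give
$$ e_n(\aco(A))\le C\,\tau_p(X)\,m^{-1/p'}(g_m+\Delta_m). $$
Let $\lambda=\lfloor\nu/2\rfloor+1\le m$. From \eqref{el3} with $q=2^{\lambda-1}\le\sqrt m$ we get $g_m\le2^{-\sqrt m}\|A\|+e_\lambda(A)$. Furthermore,
$$ \Delta_m=\sum_{l=1}^ml^{-1/p}e_{l+\nu}(A)\le p'\lambda^{1/p'}e_\lambda(A)+\sum_{\lambda<l\le m}l^{-1/p}e_l(A). $$
It remains to note that $\lambda^{1/p'}e_\lambda(A)\le2\sum_{\lambda/2\le l\le\lambda}l^{-1/p}e_l(A)$, that $\lambda/2\ge\frac18\log n$ and that $\sqrt m\ge\sqrt n/2$.

(ii) Put $a_0=\xi_1$ and $a_i=\xi_k$ for $2^{k-1}\le i<2^k$, and take the set from Theorem \ref{main} (ii). The assertion follows from \eqref{el2} and
$$ \Delta_n\ge\sum_{l=1}^nl^{-1/p}\xi_{l+\lceil\log n\rceil}\ge\sum_{1+\log n\le k\le n}k^{-1/p}\xi_k. \qedhere $$
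\end{proof}

\begin{proof}[Proof of Theorem \ref{lorentz}]
For $j\ge0$ and $\nu\ge1$ write
$$ b_j=2^{j/p'}e_{2^j}(A),\qquad B_\nu=2^{\nu/p'}e_{2^\nu}(\aco(A)),\qquad\kappa=\tfrac1r-\tfrac1{p'}\ge0 . $$
By \eqref{dyadic}, the question is whether $(2^{j\kappa}b_j)_j\in l_s$ implies $(\nu^{-\alpha}B_\nu)_\nu\in l_t$. Theorem \ref{dudley} (i) gives
\begin{equation}\label{up}
B_\nu\preccurlyeq2^{-\nu}+R_\nu,\qquad R_\nu:=\sum_{j\ge0,\ \log\nu-4\le j\le\nu}b_j .
\end{equation}
Conversely, let $X$ be infinite dimensional and of optimal type $p$, and let $(b_j)$ be a positive sequence such that $2^{-j/p'}b_j$ eventually decreases to zero. By Theorem \ref{dudley} (ii) there is a set $A$ with $2^{j/p'}e_{2^j}(A)\sim b_j$ and, for large $\nu$,
\begin{equation}\label{low}
B_\nu\succcurlyeq\sum_{\log\nu+1\le j\le\nu}b_j .
\end{equation}

\emph{Sufficiency.} If $\kappa>0$, then $b_j\preccurlyeq2^{-j\kappa}$, whence $R_\nu\preccurlyeq\nu^{-\kappa}$. If $\kappa=0$, then H\"older's inequality gives $R_\nu\preccurlyeq\nu^{\max\{0,1-1/s\}}$. In both cases $R_\nu\preccurlyeq\nu^{\alpha_0-1/t}$, which settles (a) and (b).

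Consider (c) with $\kappa>0$, and put $\beta_i=\sum_{j\ge\max\{0,i-4\}}b_j$. The sequence $(2^{i\kappa}\beta_i)_i$ is the convolution of $(2^{j\kappa}b_j)_j\in l_s\subset l_t$ with a geometrically decaying sequence, so it belongs to $l_t$. Since $\alpha_0t=1-\kappa t$, we obtain
$$ \sum_{i\ge0}\ \sum_{2^i\le\nu<2^{i+1}}(\nu^{-\alpha_0}R_\nu)^t\preccurlyeq\sum_{i\ge0}(2^{i\kappa}\beta_i)^t<\infty. $$
In (c) with $\kappa=0$ we have $1<s\le t<\infty$. Hardy's inequality gives $(R_\nu/\nu)_\nu\in l_s$, and
$$ (\nu^{-\alpha_0}R_\nu)^t=(R_\nu/\nu)^s\,(\nu^{1/s-1}R_\nu)^{t-s}\preccurlyeq(R_\nu/\nu)^s. $$

\emph{Necessity.} Suppose first that $\kappa>0$ or $s>1$, and let $\rho>1/s$. For large $j$ put
$$ b_j=2^{-j\kappa}j^{-\rho}\quad\text{if }\kappa>0,\qquad b_j=j^{-1/s}(\log j)^{-\rho}\quad\text{if }\kappa=0. $$
Then $(2^{j\kappa}b_j)_j\in l_s$, while \eqref{low} gives $B_\nu\succcurlyeq\nu^{\alpha_0-1/t}(\log\nu)^{-\rho}$ for large $\nu$. This excludes $\alpha<\alpha_0$. If $t<s$, then the choice $\rho=1/t$ excludes $\alpha=\alpha_0$ as well.

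Finally let $\kappa=0$ and $s\le1$, so that $\alpha_0=1/t$. Put
$$ b_j=\sup\big\{2^{(j-2^q)/p'}q^{-2/s}:q\in\N,\ 2^q\ge j\big\}. $$
Then $2^{-j/p'}b_j$ decreases to zero, $\sum_jb_j^s\preccurlyeq\sum_qq^{-2}<\infty$, and $b_{2^q}\ge q^{-2/s}$. For large $\nu$ the sum in \eqref{low} contains an index $j=2^q\le2(\log\nu+1)$. Hence $B_\nu\succcurlyeq(\log\log\nu)^{-2/s}$. This excludes $\alpha<1/t$, and also $\alpha=1/t$ if $t<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rates}]
Insert $b_j=(j+1)^{-\gamma}$ into \eqref{up} and \eqref{low}. For large $\nu$, both sums have the order $\nu^{1-\gamma}$ if $\gamma<1$, $\log\nu$ if $\gamma=1$, and $(\log\nu)^{1-\gamma}$ if $\gamma>1$. The monotonicity of the entropy numbers extends the estimates from $n=2^\nu$ to all $n$.
\end{proof}

\section{Applications of entropy numbers of convex hulls}\label{sec5}

\subsection{Operators with values in $C(M)$}

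Let $M$ be a compact metric space. A continuous kernel $K:M\to X'$ defines an operator $T_K:X\to C(M)$ by $(T_Kx)(s)=\langle x,K(s)\rangle$. If $X'$, and hence $X$, is B-convex, then the duality theorem of \cite{BPST89} yields
\begin{equation}\label{dual}
\sup_{k\le n}k\,e_k(T_K)\le c(X)\sup_{k\le n}k\,e_k(\aco(K(M)))\quad\text{for all }n\in\N,
\end{equation}
see \cite[Lemma 5.3]{CHR12}. The next statement removes the restriction $\gamma<1$ from the critical case of \cite[Theorem 5.5]{CHR12}.

\begin{prop}\label{CM}
Let $X'$ have type $p$, $1<p\le2$, and let $\gamma\in\R$. Suppose that $e_n(K(M))\preccurlyeq n^{-1/p'}(\log(n+1))^{-\gamma}$. Then $e_n(T_K)\preccurlyeq f_{p,\gamma}(n)$.
\end{prop}

\begin{proof}
The sequence $(nf_{p,\gamma}(n))_n$ is equivalent to an increasing one. Now combine Corollary \ref{rates} with \eqref{dual}.
\end{proof}

\subsection{Weakly singular integral operators}

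Let $2\le q<\infty$ and $\gamma\ge1$, and consider
$$ \psi(x)=x^{-1/q'}(c_0-\ln x)^{-1}\big(c_0+\ln(c_0-\ln x)\big)^{-\gamma},\qquad0<x\le1, $$
with $c_0$ so large that $\psi$ is positive and decreasing. Put $(Tf)(s)=\int_0^1\psi(|s-x|)f(x)\,\mathrm dx$. By \cite[Lemma 5.6]{CHR12}, the kernel $K(s)=\psi(|s-\cdot|)\in L_{q'}[0,1]$ satisfies
$$ \|K(s)-K(s')\|_{q'}^{q'}\le4\int_0^{|s-s'|}\psi(x)^{q'}\,\mathrm dx. $$
Hence $e_n(K([0,1]))\preccurlyeq n^{-1/q}(\log(n+1))^{-\gamma}$, and Proposition \ref{CM} with $p=q'$ gives
$$ e_n(T:L_q[0,1]\to C[0,1])\preccurlyeq\begin{cases}n^{-1/q}\log\log(n+3),&\gamma=1,\\ n^{-1/q}(\log\log(n+3))^{1-\gamma},&\gamma>1.\end{cases} $$
For $q>2$, the bound in \cite[Proposition 5.11]{CHR12} is $n^{-1/q}(\log(n+1))^\delta$ for every $\delta>0$. We do not claim that the new bounds are optimal for these particular kernels. Lifshits \cite{Lif12} showed that a critical convolution operator can have smaller entropy numbers than the general convex hull estimate predicts.

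\subsection{Concluding remarks}

By \eqref{el2}, $\Phi_n$ may be replaced by the simpler expression $n^{-1/p'}(g_n+\Delta_n)$ if one accepts a factor two in the index. For fast decay this changes the order, and the minimum over $m$ is needed.

Take for instance $a_k=2^{-k}$. Then $g_n\sim2^{-\sqrt{2n}}$ and $\Delta_m\sim2^{-m}$. For $m\le n$ the difference $\sqrt{2n}-\sqrt{2(n-m)}$ lies between $m/\sqrt{2n}$ and $2m/\sqrt{2n}$. So the minimum is attained, up to a constant, at $m=\lceil\sqrt{2n}\,\rceil$ for $n\ge2$. In an infinite dimensional space of optimal type $p>1$, the largest possible order of $e_n(\aco(A))$ under the condition $\e_k(A)\le2^{-k}$ is therefore
$$ n^{-1/(2p')}\,2^{-\sqrt{2n}}. $$
In a space that is not B-convex it is $2^{-\sqrt{2n}}$, by Theorem \ref{pone}.

\end{document}
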